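\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\spec}{\operatorname{Spec}}

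\newtheorem{Teo}{Theorem}[section]
\newtheorem{Def}[Teo]{Definition}
\newtheorem{Lemma}[Teo]{Lemma}
\newtheorem{Oss}[Teo]{Observation}
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Cor}[Teo]{Corollary}
\newtheorem{Rmk}[Teo]{Remark}
\newtheorem*{TeoA}{Theorem A.1}

\begin{document}
\title{The Integral Chow Ring of the Moduli of Smooth Complete Intersections of Large Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give generators and relations for the integral Chow ring of the stack of smooth complete intersections, in every dimension and codimension, for a positive proportion of all multidegrees. The relations are obtained from the classes of the universal singular point by iterating Vishik's symmetric operations in algebraic cobordism.
\end{abstract}

\maketitle

\section{Introduction}

When a moduli stack is the quotient of an open subset of a representation, equivariant intersection theory \cite{EG, Tot} supplies generators for its Chow ring. The difficulty lies in the relations, which come from the cycles on the complement. For smooth complete intersections this complement is a discriminant. Asgarli and Inchiostro \cite{AI} computed the Picard group in the case of two quadrics, as a first step toward the full integral Chow ring, and Di Lorenzo \cite{DL} extended their result to every multidegree. For hypersurfaces, the search for all the relations was begun by Fulghesu and Vistoli \cite{FV}. To our knowledge, the complete answers in the literature for varieties of positive dimension are limited to quadrics, plane cubics and plane quartics.

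Here we treat arbitrary dimension and codimension. Let $\cU$ be the Hilbert scheme of smooth complete intersections of multidegree $\bd=(d_1\le\dots\le d_c)$ in $\bP^n$, and let $\cM=[\cU/\GL_{n+1}]$. Then $A^*(\cM)=A^*_G/I$, where $G$ is a product of general linear groups and $A^*_G$ is a polynomial ring in Chern classes. Pushing forward from the universal singular point gives $(n+1)c$ explicit relations $\alpha_{ij}$. They generate $I$ rationally, but in general not integrally.

We recover the missing relations by writing the $\alpha_{ij}$ in algebraic cobordism. For each prime $p$, cobordism carries Vishik's symmetric operations $\Phi_0,\Phi_1,\dots$, which in our situation amount to an explicit division of power series. Let $J\subseteq A^*_G$ be the ideal whose localization at each $p$ is generated by the images in the Chow ring of the classes
$$\Phi_{r_1}\cdots\Phi_{r_s}(\alpha_{ij}),\qquad s\ge 0.$$
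The formulas are \eqref{eq:alpha} and \eqref{eq:Phi} below. One always has $J\subseteq I$.

\begin{Teo}\label{Teo:main}
Fix $1\le c<n$. For a set of multidegrees of positive lower density we have
$$A^*(\cM)\cong A^*_G/J\quad\text{ and }\quad A^*([\cU/\PGL_{n+1}])\cong A^*_G/(J,c_1(\chi)),$$
where $\chi$ is any character of $G$ of weight one (see Section \ref{section:context}).

Moreover, there is $\varepsilon>0$ such that, for all $\bd$ outside a set of density zero, the first isomorphism holds after inverting those prime factors of $\prod_j d_j(d_j-1)$ which exceed $d_c^{\,\varepsilon}$.
\end{Teo}

At most $2c/\varepsilon$ primes are inverted in the last statement. The main ingredient is a result at a single prime. For $B'\subseteq\{1,\dots,c\}$, let $\sigma_l(B')$ be the complete symmetric polynomial of degree $l$ in the numbers $d_j-1$ with $j\in B'$. Let $w_p(\bd)$ be the largest $p$-adic valuation of the positive integers
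\begin{equation}\label{eq:delta}
\sigma_l(B')\prod_{j\in B}d_j,\qquad B,B'\subseteq\{1,\dots,c\}\text{ disjoint},\quad B'\neq\emptyset,\quad 0\le l\le n.
\end{equation}

\begin{Teo}\label{Teo:local}
For every multidegree, $I$ and $J$ agree in all degrees less than $d_1/2$. There is a constant $C=C(n)$ such that $I_{(p)}=J_{(p)}$ in all degrees whenever
$$d_1\ge\big(p^{\,w_p(\bd)+1}\log_2d_c\big)^{C}.$$
\end{Teo}

For hypersurfaces we can describe the degrees directly, and we can show that some arithmetic condition on them is necessary.

\begin{Teo}\label{Teo:hyper} Let $c=1$.

1) For every $n\ge2$ there are $\varepsilon>0$ and $d_0$ such that $A^*(\cM)\cong A^*_G/J$ whenever $d\ge d_0$ and no prime power larger than $d^{\,\varepsilon}$ divides $d-1$.

2) If $n=4$ and $d-1$ is a prime $\ge5$, then $I\neq J$.
\end{Teo}

The constants are large. In particular, we do not determine the whole ring for small multidegrees such as $(2,2)$.

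\noindent The proof does not classify the strata of the discriminant. It separates them into two kinds:\\
$\bullet$ If there are few singular points, they impose independent conditions. The cycles are then controlled by iterated cyclic products, and taking a cyclic product corresponds to applying the operations $\Phi_r$ (Proposition \ref{Prop:few}).\\
$\bullet$ If there are many singular points, the classes of the cycles vanish to high order along the support of the ring cut out by the previous relations. Hence they give no new relation (Section \ref{section:many}).

Section \ref{section:context} reviews earlier work and introduces the stacks, and Section \ref{section:relations} defines $J$. The two kinds of strata are treated in Sections \ref{section:few} and \ref{section:many}, which together prove Theorem \ref{Teo:local}. In Section \ref{section:large} we deal with the large primes, and deduce Theorem \ref{Teo:main} and the first part of Theorem \ref{Teo:hyper}. The second part is proved in Section \ref{section:planes}. The appendix gives the geometric description of the symmetric operations that we need.

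\textbf{Conventions:} The ground field is algebraically closed of characteristic 0. We assume $1\le c<n$ and $d_1\ge2$, and we put $\rho=n+c$ and $k=\lceil d_1/2\rceil$. Densities are computed among the multidegrees with $d_c\le M$, as $M\to\infty$. The constants $C,C_1,C_2$ depend only on $n$. We write $e(V)$ for the top Chern class of $V$. Once a prime $p$ has been fixed, all Chow and cobordism groups are localized at $p$.

\section{Context and Background}\label{section:context}

For quadrics and for binary forms, the relations coming from one singular point suffice, by work of Pandharipande \cite{Pan} and Edidin--Fulghesu \cite{EF1, EF2}. Fulghesu and Vistoli \cite{FV} computed these relations for all hypersurfaces, and found that plane cubics need one more. Plane quartics were settled by Di Lorenzo--Fulghesu--Vistoli \cite{DLFV}, and their analysis enters Bishop's recent computation of the integral Chow ring of $\cM_3$ \cite{Bis}. These arguments go through the strata of the discriminant one at a time. For arbitrary multidegree, Di Lorenzo \cite{DL} gives a presentation which is valid with rational coefficients, and with integer coefficients in degree one.

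Our tools come from elsewhere. Steenrod operations in cobordism are due to Quillen \cite{Qui1}. Vishik constructed the symmetric operations geometrically for $p=2$ \cite{Vis1}, and by his general theory of operations for all $p$ \cite{Vis2}. The decomposition of cyclic products in Section \ref{section:few} follows Totaro's treatment of wreath products \cite{Tot}. Section \ref{section:many} is guided by the principle of Quillen \cite{Qui2} and Henn--Lannes--Schwartz \cite{HLS} that equivariant cohomology is governed by elementary abelian subgroups.

\textbf{Notation.} We use the following objects throughout:\\
$\bullet$ $\cN=\bigoplus_j\cN_j$ with $\cN_j=\cO_{\bP^n}(d_j)$, and $H=H^0(\bP^n,\cN)$.\\
$\bullet$ For $F\in H$, the \emph{singular scheme} $\Sigma_F\subseteq\bP^n$ is defined by the $F_j$ and the $c\times c$ minors of their Jacobian matrix. We put $\Delta=\{F:\Sigma_F\ne\emptyset\}$ and $U=H\smallsetminus\Delta$.\\
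$\bullet$ $X\to\bP^n$ is the bundle of rank one quotients $\cN\to Q$. It has dimension $\rho-1$. We put $h=c_1(\cO_{\bP^n}(1))$ and $\zeta=c_1(Q)$.\\
$\bullet$ $\cE$ is the quotient of the bundle of 1-jets of $\cN$, pulled back to $X$, which fits in
$$0\to\Omega^1_{\bP^n}\otimes Q\to\cE\to\cN\to0.$$
It has rank $\rho$. The kernel $Z_0\subseteq H\times X$ of the surjection $H\otimes\cO_X\to\cE$ consists of the triples $(F,x,\lambda)$ with $F(x)=0$ and $\lambda\circ dF(x)=0$. It maps onto $\Delta$.

\textbf{Group actions.} Let $m_d$ be the number of times that $d$ occurs in $\bd$. The group $G=\GL_{n+1}\times\prod_d\GL_{m_d}$ acts on all these objects. Let $T$ be its diagonal torus, so that
$$A^*_T=\bZ[x_0,\dots,x_n,y_1,\dots,y_c].$$
Here the $x_a$ are the weights of the coordinates, and $c_1(\cN_j)=d_jh+y_j$. The ring $A^*_G$ is the subring of Weyl group invariants. The central subgroup $\bG_m$ on which $x_a$ has weight $1$ and $y_j$ has weight $-d_j$ acts trivially on $\bP^n$ and on $\cN$. The \emph{weight} of a character of $G$ is its weight on this subgroup. We have $T=T_0\times\bG_m$, where $T_0=\ker(x_0)$ has rank $\rho$.

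\textbf{Moduli.} The quotient $U/\prod\GL_{m_d}$ is an iterated affine bundle over $\cU$ \cite[Section 1]{DL}. Hence $A^*(\cM)=A^*_G(U)=A^*_G/I$, where $I$ is the image of $A^G_*(\Delta)$. In the same way $A^*([\cU/\PGL_{n+1}])=A^*_{G/\bG_m}(U)$. If $\chi$ has weight one, then $G/\bG_m\cong\ker\chi$, and therefore
\begin{equation}\label{eq:pgl}
A^*([\cU/\PGL_{n+1}])=A^*_G/(I,c_1(\chi)).
\end{equation}

\begin{Oss}\label{Oss:torus}
The ring $A^*_T$ is free over $A^*_G$, and $IA^*_T$ is the image of $A^T_*(\Delta)$. So we may compare $I$ and $J$ in $A^*_T$, and we keep the same names for their extensions. Moreover, if $Z\to H$ is proper and equivariant and the central $\bG_m$ acts trivially on $Z$, then the image of $A^T_*(Z)$ is extended from that of $A^{T_0}_*(Z)$. So two such images may be compared in $A^*_{T_0}$.
\end{Oss}

We will use two standard facts. First, for distinct points $P_a\in\bP^n$,
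\begin{equation}\label{eq:interp}
H\to\bigoplus_a\cN/\fm_{P_a}^{m_a}\cN\ \text{ is surjective if }\ d_1\ge\sum_am_a-1.
\end{equation}
Second, on the bundle of rank one quotients of $\bigoplus_{j\in B'}\cN_j$, in ordinary Chow groups,
\begin{equation}\label{eq:segre}
(\zeta-h)^{|B'|-1+l}\ \text{ pushes forward to }\ \sigma_l(B')\,h^l.
\end{equation}

\section{The Relations}\label{section:relations}

In this section we define $J$ and record the formal properties of the operations.

Let $\Omega$ be algebraic cobordism \cite{LM}, with coefficient ring $\bL$. We write $\oplus$, $\ominus$ and $[m]$ for the sum, difference and multiples in the universal formal group law. We approximate $BT$ by a product $S$ of projective spaces, whose dimensions exceed the degrees under consideration. For a $T$-scheme $Y$, let $Y_S\to S$ be the associated bundle, and put $\Omega^T_*(Y)=\Omega_*(Y_S)$. Thus $\Omega_T:=\Omega^*(S)=\Omega^*(H_S)$ is a truncated polynomial ring over $\bL$, and has no torsion. We write $\int_Y$ for the pushforward to $S$. Everything in this section and the next also applies to $T_0$, on setting $x_0=0$.

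For $0\le i\le n$ and $0\le j<c$, let $\alpha_{ij}=\int_Xh^i\zeta^je(\cE)\in\Omega_T$, a class of degree $1+i+j$. By the projective bundle formula, these classes generate the image of $\Omega^T_*(Z_0)$. Put $\nu_{ab}=[d_b]x_a\oplus y_b$. The localization formula gives
\begin{equation}\label{eq:alpha}
\alpha_{ij}=\sum_{a=0}^n\sum_{b=1}^cx_a^i\,\nu_{ab}^{\,j+1}\prod_{m\ne b}\frac{\nu_{am}}{\nu_{ab}\ominus\nu_{am}}\prod_{l\ne a}\frac{\nu_{ab}\oplus x_l\ominus x_a}{x_a\ominus x_l}.
\end{equation}

Fix a prime $p$, and let $\gamma(z)=\prod_{j=0}^{p-1}(z\oplus[j]t)$. The total Steenrod operation $\St:\Omega^*\to\Omega^*((t))$ is the multiplicative operation which sends the first Chern class $z$ of a line bundle to $\gamma(z)$. On $\bL$ it classifies the formal group law $\gamma(\gamma^{-1}z\oplus\gamma^{-1}z')$. Let $L$ be a formal line bundle with $c_1(L)=t$. For a projective morphism $g$ of smooth varieties, with virtual normal bundle $N_g$, one has the Riemann--Roch formula (see \cite{LM, Vis2})
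\begin{equation}\label{eq:RR}
\St(g_*a)=g_*\Big(\St(a)\prod_{j=1}^{p-1}e(N_g\otimes L^j)\Big).
\end{equation}
For $\beta\in\Omega_T$ and $r\ge0$ we put
\begin{equation}\label{eq:Phi}
\Psi(\beta)=\frac{\beta^p-\St(\beta)}{[p]t}\in(\Omega_T\otimes\bQ)((t)),\qquad\Phi_r(\beta)=\text{coefficient of }t^{-r-1}\text{ in }\Psi(\beta).
\end{equation}
If $\beta$ has degree $i$, then $\Phi_r(\beta)$ has degree $pi+r$. The following rules are immediate:
\begin{equation}\label{eq:sum}
\begin{aligned}
\Phi_r(\beta+\beta')&=\Phi_r(\beta)+\Phi_r(\beta')+\delta_{r0}\,\frac{(\beta+\beta')^p-\beta^p-\beta'^p}{p},\\
\Phi_r(m\beta)&=m\Phi_r(\beta)+\delta_{r0}\,\frac{m^p-m}{p}\,\beta^p\qquad(m\in\bZ_{(p)}).
\end{aligned}
\end{equation}

\begin{Teo}[{\cite[Theorem 7.1]{Vis2}}]\label{Teo:Vishik}
The classes $\Phi_r(\beta)$ lie in $\Omega_T$. They are the values of operations which are defined on the cobordism of all smooth quasi-projective varieties and commute with pull-backs.
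\end{Teo}

Vishik defines the operations on integral classes, and the second rule in \eqref{eq:sum} extends them to $p$-local ones.

\begin{Def}
Let $J_p\subseteq(A^*_G)_{(p)}$ be the ideal generated by the images in the Chow ring of the classes $\Phi_{r_1}\cdots\Phi_{r_s}(\alpha_{ij})$ with $s\ge0$. Let $J$ be the set of elements of $A^*_G$ which lie in $J_p$ for every $p$.
\end{Def}

These classes are invariant under the Weyl group, so the definition makes sense. They vanish on $U$ by Theorem \ref{Teo:Vishik}, so $J\subseteq I$. Since $Z_0\to\Delta$ is surjective, every $J_p$ is rationally generated by the $\alpha_{ij}$, and it follows that $J_{(p)}=J_p$. Only finitely many of the classes, taken over all primes, lie in a given degree. Moreover $I$ is generated in degrees at most $\dim H$, because $T$-equivariant Chow groups are generated over $A^*_T$ by invariant subvarieties \cite[Theorem 2.1]{Bri}. So the equality $I=J$ gives an explicit finite presentation.

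\begin{Rmk}
The first new relation occurs for $p=2$, and by \eqref{eq:RR} it is
$$\Phi_0(\alpha_{00})=\frac12\Big(\alpha_{00}^2-\int_Xe(\cE)\,\big(c_1(\cE)-c_1(T_X)\big)\Big)\in A^2_G.$$
For plane cubics, write $\prod(1-x_a)=1+c_1+c_2+c_3$. Then $\alpha_{00}=12(y-c_1)$ and
$$\Phi_0(\alpha_{00})=45y^2-90yc_1+42c_1^2+9c_2=\delta_2+2(y-c_1)\alpha_{00},$$
where $\delta_2=21y^2-42yc_1+18c_1^2+9c_2$ is the additional relation found in \cite{FV}.
\end{Rmk}

\begin{Lemma}\label{Lemma:product}
Let $\cK\subseteq\Omega_T$ be an ideal with $\St(\cK)\subseteq\cK((t))$, generated by elements $\beta_a$. Then $\Phi_r(\cK)$ is contained in the ideal generated by $\cK$ and all the $\Phi_{r'}(\beta_a)$.
\end{Lemma}

\begin{proof}
By \eqref{eq:sum} it is enough to consider $b\beta$, with $\beta=\beta_a$ and $b\in\Omega_T$. Write $\Psi=\Psi^-+\Psi^+$, where $\Psi^-$ is the polar part. We have $\Psi(b\beta)=b^p\Psi(\beta)+\Psi(b)\St(\beta)$ and $\St(\beta)=\beta^p-[p]t\cdot\Psi(\beta)$. So $\Psi(b\beta)$ has the same polar part as
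$$\big(b^p-[p]t\cdot\Psi^+(b)\big)\Psi^-(\beta)+\Psi^-(b)\St(\beta).$$
By Theorem \ref{Teo:Vishik}, $\Psi^-(b)$ has coefficients in $\Omega_T$. So does $b^p-[p]t\cdot\Psi^+(b)=\St(b)+[p]t\cdot\Psi^-(b)$, and the lemma follows.
\end{proof}

\section{Few Singular Points}\label{section:few}

The aim of this section is to show that the cycles whose general member has fewer than $k$ singular points have their classes in $J$. We fix a prime $p$, and let $\mu_p$ act on $p$-fold products by cyclic permutations.

Put $X_0=X$ and $X_{s+1}=X_s^p/\mu_p$. A geometric point of $X_s$ determines $p^s$ points $\xi_i$ of $X$, up to order. Let $Z_s\subseteq H\times X_s$ be the closed set where $(F,\xi_i)\in Z_0$ for all $i$. We compare two ideals of $\Omega_T$:\\
$\bullet$ $\cI_s$ is the image of $\Omega^T_*(Z_s)$. Its image in $A^*_T$ is denoted by $I_s$.\\
$\bullet$ $\cJ_s$ is generated by the classes obtained from the $\alpha_{ij}$ by applying at most $s$ operations.

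The diagonal shows that $\cI_s\subseteq\cI_{s+1}$, and \eqref{eq:RR} shows that $\St(\cI_s)\subseteq\cI_s((t))$.

Since $\Omega_*\otimes_{\bL}\bZ=A_*$ \cite[Theorem 4.5.1]{LM}, cobordism classes whose images generate the Chow groups of a scheme also generate its cobordism over $\bL$. Let $Z\to H$ be projective and equivariant. We say that a subvariety of $Z_S$ has \emph{level $\le s$} if the map from its generic point to $H_S$ lifts to $(Z_s)_S$ after a field extension of degree prime to $p$. By resolution of singularities, its class is then the image of a cobordism class on $Z_S$ whose pushforward lies in $\cI_s$.

\begin{Lemma}\label{Lemma:lift}
Let $K$ be an extension of the ground field, and let $F\in H(K)$. Suppose that $\Sigma_F(\overline K)$ contains a nonempty Galois-stable set with fewer than $p^{s+1}$ elements. Then $F$ lifts to $Z_s$ over an extension of degree prime to $p$.
\end{Lemma}

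\begin{proof}
After such an extension, the Galois group acts on the set through a $p$-group. An orbit is a closed point of degree $p^j$ with $j\le s$, and its residue field $K'$ is a tower of cyclic extensions of degree $p$. At this point $dF$ has a nonzero cokernel, so $F$ lifts to $Z_0(K')$. If $K'/K''$ is cyclic of degree $p$, the conjugates of a lift to $Z_i(K')$, in cyclic order, give a lift to $Z_{i+1}(K'')$. Descending the tower, we get a lift to $Z_j(K)\subseteq Z_s(K)$.
\end{proof}

Let $X_s^\circ\subseteq X_s$ be the open set where the $\xi_i$ have distinct images in $\bP^n$. If $p^s\le k$, then $Z_s$ is a vector bundle over $X_s^\circ$, by \eqref{eq:interp}. A \emph{paving} of a $T$-variety is a decomposition into invariant pieces $Y_1,\dots,Y_m$, such that each $Y_1\cup\dots\cup Y_a$ is closed and each piece is equivariantly isomorphic to an open subset of a representation.

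\begin{Lemma}
The variety $X_s^\circ$ has a paving.
\end{Lemma}

\begin{proof}
The toric variety $X$ is paved by its orbits. Let the $Y_a$ pave $X_s^\circ$. Intersect $X^\circ_{s+1}$ with the images of the products $Y_{a_1}\times\dots\times Y_{a_p}$, and order these strata by $\sum a_i$. If the $a_i$ are not all equal, the stratum is isomorphic to an open subset of the product. Otherwise it has the form $O/\mu_p$, where $O$ is open in a representation of $T\times\mu_p$ and $\mu_p$ acts freely on $O$. Choose eigencoordinates, and subdivide $O$ according to the first nonzero coordinate $u$ on which $\mu_p$ acts nontrivially. On the quotient of each part we get coordinates $u^p$ and $u'/u^i$, where $u'$ runs over the remaining coordinates and $i$ is chosen to make the ratio invariant.
\end{proof}

A \emph{test pair} is a smooth projective $T$-variety $Y$ with an equivariant vector bundle $V$, equipped with an equivariant map $\varphi:H\otimes\cO_Y\to V$. Its \emph{class} is $\int_Ye(V)\in\Omega_T$. The link between cyclic products and symmetric operations is the following result, which is proved in the appendix.

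\begin{TeoA}
Let $(Y,V)$ be a test pair with class $\beta$. Let $Z(Y)\subseteq H\times Y^p/\mu_p$ be the closed set where $\varphi(F)$ vanishes at all $p$ points. There are classes $\gamma_r\in\Omega^T_*(Z(Y))$, for $r\ge0$, with the following properties.

i) Away from the diagonal, $\gamma_r$ is $t^r$ times the localized Euler class of the bundle and section induced by $V^{\boxplus p}$ and $\varphi$. Here $t$ is the first Chern class of the line bundle attached to the $\mu_p$-cover.

ii) The pushforwards of the $\gamma_r$ to $H$ generate the same ideal of $\Omega_T$ as the $\Phi_r(\beta)$.
\end{TeoA}

\begin{Prop}\label{Prop:few}
If $p^s\le k$, then $\cI_s=\cJ_s$ and $\cJ_{s+1}\subseteq\cI_{s+1}$.
\end{Prop}

\begin{proof}
We know that $\cI_0=\cJ_0$. Assume that $p^s\le k$ and $\cI_s=\cJ_s$.

\underline{$\cJ_{s+1}\subseteq\cI_{s+1}$.} Let $Y_a$ be a piece of $X_s^\circ$. The bundle $Z_s$ maps $Y_a$ to a Grassmannian of subspaces of $H$. Choose a smooth projective equivariant compactification $\overline Y_a$ to which this map and the map to $X_s$ extend. With the universal quotient bundle, it is a test pair. The universal subbundle maps to $Z_s$, and its pushforward to $H$ is the class $\beta_a$ of the pair. By excision and homotopy invariance, the Chow groups of $(Z_s)_S$ are generated over $A^*(S)$ by these subbundles and by the subvarieties lying over $X_s\smallsetminus X_s^\circ$. The latter have level $\le s-1$, by Lemma \ref{Lemma:lift}. So $\cI_s$ is generated by the classes $\beta_a$ attached to the pieces of $X_0^\circ,\dots,X_s^\circ$.

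For a piece of $X_i^\circ$, the set $Z(\overline Y_a)$ maps to $Z_{i+1}$. So Theorem A.1 gives $\Phi_r(\beta_a)\in\cI_{s+1}$. By Lemma \ref{Lemma:product} we get $\Phi_r(\cI_s)\subseteq\cI_{s+1}$, which proves the inclusion.

\underline{$\cI_{s+1}\subseteq\cJ_{s+1}$ if $p^{s+1}\le k$.} Stratify $X_{s+1}^\circ$ by the indices $(a_1,\dots,a_p)$ as above. A subvariety of $(Z_{s+1})_S$ has level $\le s$ if it lies over the complement of $X_{s+1}^\circ$, by Lemma \ref{Lemma:lift}. The same holds if its generic point lies over a stratum with unequal indices, since that stratum lifts to $X_s^p$.

The stratum $(a,\dots,a)$ has the form $O/\mu_p$, and $Z_{s+1}$ is a vector bundle over it. Since $A^*_{\mu_p}$ is generated by $t$, the Chow groups of this part of $(Z_{s+1})_S$ are generated over $A^*(S)$ by the powers of $t$. Push the classes $\gamma_r$ of the pair $\overline Y_a$ forward to $Z_{s+1}$. Over $X^\circ_{s+1}$ they are supported on the strata with all indices $\le a$. On the stratum $(a,\dots,a)$ they restrict to $t^r$, because there $H$ surjects onto $V^{\boxplus p}$ by \eqref{eq:interp}.

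By excision, these classes and the subvarieties of level $\le s$ generate the Chow groups of $(Z_{s+1})_S$. Hence $\cI_{s+1}$ is generated by $\cI_s$ and the $\Phi_r(\beta_a)$. Since $\beta_a\in\cI_s=\cJ_s$, Lemma \ref{Lemma:product}, applied to the defining generators of $\cJ_s$, gives $\Phi_r(\beta_a)\in\cJ_{s+1}$.
\end{proof}

From now on $s$ is the largest integer with $p^s\le k$. Let $W\subseteq H$ be the set of $F$ for which $\Sigma_F$ is infinite or has length at least $k$. It is closed, by semicontinuity.

\begin{Cor}\label{Cor:stable}
We have $I_s\subseteq J$. The ideal $I$ is the sum of $I_s$ and the image of $A^T_*(W)$, and $I=I_s$ in degrees less than $k$.
\end{Cor}

\begin{proof}
The first claim follows from Proposition \ref{Prop:few}. By Lemma \ref{Lemma:lift}, a subvariety of $\Delta_S$ whose general member has fewer than $k$ singular points has level $\le s$. This applies to the subvarieties not contained in $W_S$. It also applies to those of codimension less than $k$ in $H_S$. Indeed, $k$ points of $X$ with distinct images in $\bP^n$ depend on $k(\rho-1)$ parameters, and they impose $k\rho$ conditions by \eqref{eq:interp}.
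\end{proof}

As $p$ is arbitrary, this proves the first assertion of Theorem \ref{Teo:local}.

\section{Many Singular Points}\label{section:many}

In this section we show that the cycles on $W$ give no further relation. We keep the prime $p$ and write $w=w_p(\bd)$. By Observation \ref{Oss:torus} it is enough to prove that $I=I_s$ in $R=A^*_{T_0}$, which is a polynomial ring over $\bZ_{(p)}$ in $\rho$ variables.

Identify the $p$-torsion subgroup of $T_0$ with $\bF_p^\rho$, and $R/p$ with the ring of polynomials on this space. For a subgroup $E\subseteq\bF_p^\rho$, put $\overline E=E\otimes\overline\bF_p$. Let $P_E\subseteq R$ be the prime ideal generated by $p$ and by the characters which are trivial on $E$. Its zero set is $\overline E$. We write $E_x$ for the stabilizer of $x\in\bP^n$.

\begin{Def}
The subgroup $E$ is \textbf{admissible} if, for every $x\in\bP^n$, the singular jets have codimension greater than $\dim(T_0x)$ in the space $(\cN/\fm_x^2\cN)^{E_x}$ of invariant 1-jets.
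\end{Def}

The trivial subgroup is admissible, since for it the codimension is $n+1$. The argument has three steps:

(A) Up to a bounded exponent, the ideal $I$ is supported on the admissible subgroups.

(B) The cycles on $W$ vanish to high order along the admissible subgroups.

(C) We compare the two bounds.

\medskip
\noindent(A) We first find a relation which excludes a given subgroup.

\begin{Lemma}\label{Lemma:exclude}
If $E$ is not admissible, there is a homogeneous $g_E\in I$ of degree at most $\rho p^w$ which does not vanish identically on $\overline E$.
\end{Lemma}

\begin{proof}
Suppose that the condition fails at $x$. We may replace $E$ by $E_x$. For a character $\psi$ of $E$, let $a_\psi$ and $b_\psi$ be its multiplicities in $T_x\bP^n$ and in the fiber of $\cN$ at $x$. An invariant 1-jet consists of a vector with $b_0$ entries, and of a $b_\psi\times a_\psi$ matrix for each $\psi$. It is singular if the vector is zero and one of the matrices has rank less than $b_\psi$. So the codimension of the singular jets is the minimum, over the $\psi$ with $b_\psi>0$, of
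$$b_0+l_\psi,\qquad\text{where }l_\psi=\max(0,a_\psi-b_\psi+1).$$
The closure of $T_0x$ is a coordinate subspace $\bP^i$, fixed pointwise by $E$. Thus $a_0\ge i$ and $b_0+l_0>i$. So there is $\psi\ne0$ with $b_\psi>0$ and $b_0+l_\psi\le i$. Write $a=a_\psi$ and $l=l_\psi$.

Let $B$ be the set of $j$ such that $\cN_j$ has trivial character at $x$. Let $B'$ be a set of $a-l+1=\min(b_\psi,a+1)$ indices with character $\psi$. Let $X'\subseteq X$ be the bundle of rank one quotients of $\bigoplus_{j\in B'}\cN_j$ over a coordinate subspace $\bP^{b_0+l}\subseteq\bP^i$. It is $T_0$-invariant, it has dimension $b_0+a$, and $E$ acts trivially on it. The $E$-invariant part of $\cE|_{X'}$ is an extension of $\bigoplus_{j\in B}\cN_j$ by $Q(-1)^{\oplus a}$. By \eqref{eq:segre}, its top Chern class is $\delta$ times the class of a point, where $\delta=\sigma_l(B')\prod_{j\in B}d_j$.

Let $\beta=\int_{X'}e(\cE)\in\cI_0$. Let $V$ be the sum of the nontrivial $E$-eigenspaces in the fiber of $\cE$ at a $T_0$-fixed point of $X'$. We have just seen that $\beta$ and $\delta\,e(V)$ have the same restriction to the cobordism of $BE$. By Theorem \ref{Teo:Vishik}, this remains true after applying $\Phi_0$ any number of times. For every representation $V$, the series $\St(e(V))$ has no pole and has constant term $e(V)^p$. Hence
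$$\Phi_0(\delta\,e(V))=\frac{\delta^p-\delta}{p}\,e(V^{\oplus p}).$$
If $p$ divides $\delta$, this lowers the valuation of the coefficient by exactly one. Let $v=v_p(\delta)\le w$, and let $g_E$ be the image in $R$ of the $v$-fold iterate $\Phi_0^v(\beta)$. On $\overline E$ it is a nonzero multiple of $e(V)^{p^v}$, which is a product of at most $\rho p^w$ nonzero linear forms.
\end{proof}

Put $D=\rho\,p^{w+\rho-1}$, and let $\mathfrak a$ be the intersection of the $P_E$ with $E$ admissible. The next proof is a quantitative form of Serre's argument on ideals stable under Steenrod operations \cite{Ser}.

\begin{Lemma}\label{Lemma:radical}
If $D<k$, then $\mathfrak a^{D^\rho}\subseteq I_s+(p)$.
\end{Lemma}

\begin{proof}
The image of $I$ in $R/p$ is the kernel of the restriction to $U$. So it is stable under the Steenrod operations on Chow groups modulo $p$ \cite{Bro}, whose sum sends each variable $z$ to $z+z^p$. Let $K\subseteq R/p$ be generated by the results of applying at most $\rho-1$ Steenrod operations to the $g_E$. These have degree at most $D$, so $K$ lies in the image of $I_s$ by Corollary \ref{Cor:stable}.

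Let $\xi\in\overline\bF_p^{\,\rho}$ be a zero of $K$, and let $\Fr$ raise the coordinates to the $p$-th power. Each $g_E$ vanishes at $(1+\lambda_1\Fr)\cdots(1+\lambda_{\rho-1}\Fr)\xi$ for all $\lambda_i\in\overline\bF_p$. Every additive polynomial $1+a_1\Fr+\dots+a_{\rho-1}\Fr^{\rho-1}$ over $\overline\bF_p$ factors in this way. Being homogeneous, each $g_E$ therefore vanishes on the span of $\xi,\Fr\xi,\dots,\Fr^{\rho-1}\xi$. This span is stable under $\Fr$, so it equals $\overline{E'}$ for a subgroup $E'$. By Lemma \ref{Lemma:exclude}, $E'$ is admissible.

Thus the image of $\mathfrak a$ lies in $\sqrt K$. By the effective Nullstellensatz \cite{Kol, Jel}, an ideal generated by polynomials of degree at most $D$ in $\rho$ variables contains the $D^\rho$-th power of its radical.
\end{proof}

\begin{Lemma}\label{Lemma:torsion}
If $d_1>n+1$, there is an integer $1\le\kappa\le C_1\log_2d_c$ such that $p^\kappa$ annihilates $R/I_0$ in all degrees $\ge\rho^2$.
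\end{Lemma}

\begin{proof}
Our complete intersections are nondegenerate and have ample canonical bundle, so $T_0$ acts on $U$ with finite stabilizers. Hence $(R/I_0)\otimes\bQ=A^*_{T_0}(U)\otimes\bQ$ has finite dimension. The $\alpha_{ij}$ have degree at most $\rho$, so by Macaulay's bound this ring vanishes in degree $\rho^2$. In that degree $R/I_0$ is the cokernel of a matrix whose entries are integer polynomials in $\bd$, and these polynomials depend only on $n$ and $c$. A nonzero maximal minor annihilates the cokernel, and its absolute value is at most $d_c^{\,C_1}$. The higher degrees follow, since $R$ is generated in degree one.
\end{proof}

\noindent(B) The following lemma is an equivariant and effective version of Tougeron's principle that finite determinacy holds in general \cite{Tou}.

\begin{Lemma}\label{Lemma:codim}
Let $N\ge1$, and suppose that $d_1\ge(Np)^{C_2}$. If $E$ is admissible, then $W\cap H^E$ has codimension at least $N$ in $H^E$.
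\end{Lemma}

\begin{proof}
\underline{Many orbits.} Suppose that $d_1\ge2Np^\rho$, and take $N$ points of $\bP^n$ in distinct $E$-orbits. Apply \eqref{eq:interp} to the union of the orbits and take invariants. This shows that $H^E$ surjects onto the direct sum of the spaces of invariant 1-jets at the $N$ points. Now let each point move in its $T_0$-orbit. There are finitely many $T_0$-orbits, and $E$ is admissible. So the $F\in H^E$ with at least $N$ orbits of singular points form a set of codimension at least $N$.

\underline{One point of large length.} Put $N'=N+n$. Choose integers $d'_j\equiv d_j \pmod p$ with $2N'p^\rho\le d_j'<2N'p^\rho+p$, and let $\cN'$ and $H'$ be the corresponding bundle and space of sections. The $p$-th powers of the coordinates are $E$-invariant. So $\cN'$ and $\cN$ are locally isomorphic as $E$-equivariant bundles, and $E$ is admissible for $\cN'$. By the first step, the closed cone of $F'\in H'^E$ with infinite singular scheme has codimension at least $N'$. Choose a subspace $\Lambda\subseteq H'^E$ of dimension $N'$ which meets this cone only at $0$. By B\'ezout's theorem, for every nonzero $F'\in\Lambda$ the length of $\Sigma_{F'}$ is less than
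$$m:=\big(c(2N'p^\rho+p)\big)^n+1.$$

Fix $x\in\bP^n$. The scheme $\Sigma_F\cap V(\fm_x^m)$ depends only on $F$ modulo $\fm_x^{m+1}$. By Nakayama's lemma, it has length at least $m$ if and only if $\Sigma_F$ has length at least $m$ (possibly infinite) at $x$. This condition defines a closed cone in $(\cN/\fm_x^{m+1}\cN)^{E_x}$. A local isomorphism $\cN'\cong\cN$ maps $\Lambda$ linearly to this space, and only $0$ lands in the cone. So the cone has codimension at least $N'$. If $d_1\ge(m+1)p^\rho$, then $H^E$ surjects onto this space of jets. Letting $x$ vary, we find that the $F\in H^E$ such that $\Sigma_F$ has length at least $m$ at some point form a set of codimension at least $N'-n=N$.

If $k\ge mNp^\rho$, every element of $W\cap H^E$ lies in one of the two sets. For a suitable $C_2$, all the inequalities that we used follow from $d_1\ge(Np)^{C_2}$.
\end{proof}

\begin{Lemma}\label{Lemma:vanish}
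Under the same hypotheses, the image of $A^{T_0}_*(W)$ in $R$ lies in $P_E^N$.
\end{Lemma}

\begin{proof}
The pull-back from $H$ to $H^E$ is the identity of $R$. Through the refined Gysin map, it takes classes supported on $W$ to classes supported on $W\cap H^E$. By \cite[Theorem 2.1]{Bri}, these are $R$-linear combinations of classes of invariant subvarieties of $W\cap H^E$. The action on $H^E$ factors through $T_0/E$. So the class of such a subvariety is a homogeneous polynomial in the characters of $T_0/E$, of degree at least $N$ by Lemma \ref{Lemma:codim}.
\end{proof}

\noindent(C) We use the theorem of Ma and Schwede \cite[Theorem 7.4]{MS}: if $\mathfrak a$ is a radical ideal in an excellent regular ring, and its minimal primes have height at most $b$, then the symbolic power $\mathfrak a^{(bm)}$ is contained in $\mathfrak a^m$ for every $m$.

\begin{proof}[Proof of Theorem \ref{Teo:local}]
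It remains to prove the second assertion. Put $N=(\rho+1)\kappa D^\rho$. For a suitable $C$, the hypothesis implies that $d_1>n+1$, that $D<k$, and that $d_1\ge(Np)^{C_2}$.

Let $f$ be a homogeneous element of the image of $A^{T_0}_*(W)$. By Lemma \ref{Lemma:codim} for the trivial subgroup, we may assume that it has degree at least $N\ge\rho^2$. The primes $P_E$ have height at most $\rho+1$. So Lemmas \ref{Lemma:vanish} and \ref{Lemma:radical} give
$$f\in\bigcap_{E\text{ admissible}}P_E^N\subseteq\mathfrak a^{(N)}\subseteq\mathfrak a^{\kappa D^\rho}\subseteq I_s+(p^\kappa).$$
Since $f$ is homogeneous of degree at least $\rho^2$, Lemma \ref{Lemma:torsion} shows that $f\in I_s$. By Corollary \ref{Cor:stable} we get $I=I_s$. The same equality then holds for $T$, where $I_s\subseteq J\subseteq I$.
\end{proof}

\section{The Large Primes}\label{section:large}

Theorem \ref{Teo:local} applies to primes which are small compared with the degrees. In this section we treat the other primes, and assemble the results.

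\subsection{Hypersurfaces.} Here the relations are detected by the automorphisms of a single hypersurface. The computation is modeled on Quillen's for the groups $\GL_n(\bF_q)$ \cite{Qui3}, with $1-d$ in the role of $q$.

\begin{Prop}\label{Prop:klein}
Let $c=1$ and $d\ge3$. If $p>n+1$ does not divide $d-1$, then $I_{(p)}$ is generated by the $\alpha_{i0}$.
\end{Prop}

\begin{proof}
Put $q=1-d$. In the Chow ring, $e(\cE)=\prod_l(x_l+y-qh)$. The $\alpha_{i0}$ generate the same ideal as the coefficients of its remainder modulo $\prod_l(x_l-h)$ \cite{FV}. Since $q$ is a unit, these relations say that the $x_l+y$ and the $qx_l$ have the same elementary symmetric functions. Let $\bar x$ be the mean of the $x_l$, and let $u_i$ be the $i$-th elementary symmetric function of the $x_l-\bar x$. The first relation is $y=-d\bar x$, and the others become $(q^i-1)u_i=0$.

Let $o$ be the order of $q$ modulo $p$, let $a=v_p(q^o-1)$, and let $m=\lfloor(n+1)/o\rfloor$. For $1\le i\le n+1<p$, the valuation of $q^i-1$ is $a$ if $o\mid i$, and $0$ otherwise. So the quotient by the $\alpha_{i0}$ is
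$$R'=\bZ_{(p)}[\,\bar x,\ u_i: 2\le i\le n+1,\ o\mid i\,]/(p^au_i).$$

Let $F$ be the sum of $m$ forms $X_1^{d-1}X_2+\dots+X_o^{d-1}X_1$ in disjoint sets of variables, and of the $d$-th powers of the remaining variables. It is smooth. Indeed, at a critical point of one summand with $o>1$, the vanishing of $X_i$ forces that of $X_{i-1}$; and if no coordinate vanishes, consecutive monomials have ratio $q$, which is impossible because $q^o\ne1$.

The form $F$ is fixed by $\bG_m\times\mu_{p^a}^m$, where the $b$-th copy of $\mu_{p^a}$ acts on the $b$-th set of variables with weights $1,q,\dots,q^{o-1}$. We obtain homomorphisms
$$R'\to A^*(\cM)\to\bZ_{(p)}[\tau,t_1,\dots,t_m]/(p^at_1,\dots,p^at_m).$$
If $o>1$, then $\bar x\mapsto\tau$, and the $u_i$ map, up to sign, to the elementary symmetric functions of the $t_b^o$. If $o=1$, then $\bar x\mapsto\tau+\bar t$, and the $u_i$ map to the elementary symmetric functions of the $t_b-\bar t$, where $\bar t$ is the mean. In both cases the images of the generators are algebraically independent modulo $p$. Since the ideal $(t_1,\dots,t_m)$ is free over $\bZ/p^a$, the composition is injective on the ideal $(u_i)$. It is also injective modulo these two ideals. Hence the surjection $R'\to A^*(\cM)$ is an isomorphism.
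\end{proof}

\subsection{Higher codimension.} For $c\ge2$ there are more relations $\alpha_{ij}$ than variables, and we show that they rarely have a common zero. We regard their images in $A^*_T$ as integer polynomials in $\bd$, $x$ and $y$.

\begin{Lemma}\label{Lemma:overdetermined}
Let $c\ge2$, and let $(\bd,x,y)$ be a common zero of the $\alpha_{ij}$ in a field $K$ of characteristic 0. Suppose that no $d_j$ equals $0$ or $1$, and that $\bQ(\bd)$ has transcendence degree at least $c-1$. Then the $x_a$ are all equal, and $y_j=-d_jx_0$ for all $j$.
\end{Lemma}

\begin{proof}
Put $q_j=1-d_j$ and $f_j(z)=q_jz-y_j$. The map $f_j$ is bijective, and has a unique fixed point $z_j$. Let $\Lambda=\{x_0,\dots,x_n\}$, and let $m(z)$ be the number of $a$ with $x_a=z$. Let $b(z)$ be the number of $j$ with $z_j=z$. Call $z\in\Lambda$ \emph{essential} if $m(z)>b(z)$. Every other point of $\Lambda$ is one of the $z_j$, and essential points exist because $n+1>c$.

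Let $z$ be essential, let $z'\ne z$, and suppose that $B'=\{j:f_j(z)=z'\}$ is not empty. Let $X'\subseteq X$ be the bundle of rank one quotients of $\bigoplus_{j\in B'}\cN_j$ over the coordinate subspace $\bP^{m(z)-1}$ corresponding to $z$. Specializing at our point identifies $A^*_T(X')\otimes K$ with $A^*(X')\otimes K$, and turns $e(\cE)$ into a unit times $h^{b(z)}(\zeta-h)^{m(z')}$. (The presentations of these rings and the formulas for the integrals are polynomial in $\bd$, so they make sense over $K$.) As the $\alpha_{ij}$ vanish, every multiple of this class has integral zero. By \eqref{eq:segre}, $\sigma_l(B')=0$ whenever $0\le l<m(z)-b(z)$ and $l>m(z')-|B'|$. Taking $l=0$ and $l=1$, we get:

i) $m(z')\ge|B'|$. In particular every $f_j$ maps the essential points into $\Lambda$.

ii) If $m(z')=|B'|$ and $m(z)-b(z)\ge2$, then $\sum_{j\in B'}d_j=|B'|$.

\noindent In what follows we are free to conjugate by affine transformations of the line.

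\textbf{Case 1.} There is only one essential point, say $0$. By i),
$$c-b(0)\le\sum_{z'\in\Lambda\smallsetminus0}m(z')\le\sum_{z'\in\Lambda\smallsetminus0}b(z')\le c-b(0).$$
So equality holds throughout, all the $z_j$ lie in $\Lambda$, and $m(0)-b(0)=n+1-c\ge2$. Thus ii) applies to every $z'\in\Lambda\smallsetminus0$. For $j\in B'$ we have $z'=f_j(0)=d_jz_j$, so $z_j\neq0,z'$. Then ii) says that $1/z'$ is the mean of the $1/z_j$. This is impossible if $1/z'$ is an extreme point of the finite set $\{1/z:z\in\Lambda\smallsetminus0\}$ in the $\bQ$-vector space $K$. Hence $\Lambda=\{0\}$ and all the $z_j$ are zero, which is our claim.

\textbf{Case 2.} There are at least two essential points. We derive a contradiction. We may assume that $K$ is finitely generated and that $q_1,\dots,q_{c-1}$ are algebraically independent. Choose a non-archimedean absolute value on $K$, trivial on $\bQ$, for which $|q_1|,\dots,|q_{c-1}|$ are greater than $1$ and multiplicatively independent. Normalize so that $0$ and $1$ are essential and all essential points lie in the closed unit ball.

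Call $z\in\Lambda$ \emph{large} if $|z|>1$, and let $\ell\le c$ be the number of large points. By the ultrametric inequality, at most $\ell$ distances greater than $1$ occur between points of $\Lambda$. For $j<c$ the distance $|f_j(1)-f_j(0)|=|q_j|$ occurs, so $\ell\ge c-1$. Note also that if $j<c$ and $z_j$ is a large point, then $f_j(0)$ and $f_j(1)$ both have absolute value $|q_jz_j|$.

Suppose that $\ell=c$, so that the large points are $z_1,\dots,z_c$. Their absolute values generate a group containing $|q_1|,\dots,|q_{c-1}|$, so at most one pair of them has equal absolute values. Each $j<c$ gives such a pair $\{f_j(0),f_j(1)\}$, at distance $|q_j|$. Hence $c=2$, the pair is $\{z_1,z_2\}$, and $|z_1|=|q_1z_1|$. This is absurd.

Suppose that $\ell=c-1$, so that the distances greater than $1$ are exactly $|q_1|,\dots,|q_{c-1}|$. For $j<c$, the numbers $|z_j|$ and $|q_jz_j|$ cannot both be in this list. So $z_c$ is the only large point, and $c=2$. One of $f_1(0)$ and $f_1(1)$ is large, say $f_1(1)=z_2$. Every essential $z\ne1$ then satisfies $|z-z_1|=|z-f_1(z)|/|d_1|<1$. Taking $z=0$ first, we see that all points of $\Lambda\smallsetminus\{1,z_2\}$ have absolute value less than $1$. Now $f_2(0)$ and $f_2(1)$ differ from $z_2=f_2(z_2)$, so they lie in the unit ball, with residues in $\{0,1\}$. From $f_2(0)=d_2z_2$ we get $|d_2|<1$, so $f_2(1)-f_2(0)$ has residue $1$. The residue characteristic is 0, so $f_2(1)$ has residue $1$, and thus $f_2(1)=1$. This is absurd, since $z_2$ is the only fixed point of $f_2$.
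\end{proof}

\begin{Prop}\label{Prop:sieve}
Let $c\ge2$. There is a closed subscheme $Y\subseteq\bA^c_\bZ$, flat over $\bZ$ and of codimension at least two, with the following property. If $p$ and $d_1$ are large enough in terms of $n$, if $p\nmid\prod d_j(d_j-1)$, and if the reduction of $\bd$ does not lie in $Y(\bF_p)$, then $I_{(p)}=J_{(p)}$.
\end{Prop}

\begin{proof}
Put $x_0=0$. The $\alpha_{ij}$ define a closed subscheme of $\bA^c_\bZ\times\bP^{\rho-1}$, whose image in $\bA^c_\bZ$ is closed. Let $Y$ be the union of the components of the image which dominate $\spec\bZ$ and are not contained in $\{\prod d_j(d_j-1)=0\}$. By Lemma \ref{Lemma:overdetermined}, $Y$ has codimension at least two. Under our hypotheses, the $\alpha_{ij}$ have no common zero in $\bP^{\rho-1}(\overline\bF_p)$. By Macaulay's bound and Nakayama's lemma, $I_0$ contains all of $A^*_{T_0}$ in degrees $\ge\rho^2$. If $k\ge\rho^2$, Corollary \ref{Cor:stable} gives $I=I_s$ in the remaining degrees, and we conclude by Observation \ref{Oss:torus}.
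\end{proof}

\subsection{Conclusion.} Put $\varepsilon=1/(2C(3cn+2))$, with $C$ as in Theorem \ref{Teo:local}.

\begin{proof}[Proof of Theorem \ref{Teo:hyper}, 1)]
Here $w_p=n\,v_p(d-1)$. If $p$ divides $d-1$, then $p^{w_p+1}\le d^{(n+1)\varepsilon}$. If $p\le n+1$ does not divide $d-1$, then $p^{w_p+1}\le n+1$. In both cases Theorem \ref{Teo:local} applies for large $d$. The other primes are covered by Proposition \ref{Prop:klein}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Teo:main}]
We begin with the last statement. Consider the multidegrees with $d_c\le M$. Discarding $o(M^c)$ of them, we may assume that $d_1\ge M^{1/2}$.

Let $p\le M^\varepsilon$, and choose $m$ with $M^{2\varepsilon}\le p^m\le M^{3\varepsilon}$. Each number in \eqref{eq:delta} is a product of at most $c$ factors of the form $d_j$ or $\sigma_l(B')$ with $l\ge1$. Such a factor is a monic polynomial of degree at most $n$ in one of the $d_j$. If it is divisible by $p^{nm}$, then $d_j$ is congruent modulo $p^m$ to one of its roots in $\overline\bQ_p$. Given the other degrees, this leaves at most $n$ classes modulo $p^m$ for $d_j$. Summing over the factors and over $p\le M^\varepsilon$, we find only $O(M^{c-\varepsilon})$ such multidegrees, and we discard them. For the others, $p^{w_p+1}\le M^{(3cn+1)\varepsilon}$. So, for large $M$, Theorem \ref{Teo:local} applies to every $p\le M^\varepsilon$.

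Now let $p>M^\varepsilon$ be a prime which does not divide $\prod d_j(d_j-1)$. If $c=1$ we apply Proposition \ref{Prop:klein}. If $c\ge2$ we apply Proposition \ref{Prop:sieve}, after discarding the $\bd$ which reduce into $Y$ modulo some prime greater than $M^\varepsilon$. By Ekedahl's sieve, in the form of \cite[Theorem 3.3]{Bha}, there are $O(M^{c-\varepsilon})$ of these. Thus $I_{(p)}=J_{(p)}$, except possibly when $p$ divides $\prod d_j(d_j-1)$ and $p>M^\varepsilon\ge d_c^{\,\varepsilon}$.

Hildebrand \cite{Hil} proved that the integers $d$ for which $d(d-1)$ has no prime factor greater than $d^{\,\varepsilon}$ have positive lower density. Taking all the $d_j$ in this set, we get $I=J$ for a set of multidegrees of positive lower density. Balog and Ruzsa \cite{BR} extended Hildebrand's theorem to the products $m(am+1)$ with $a\ge1$ fixed. So we may also require that $d_j\equiv1\pmod{n+1}$, and we may assume that the $d_j$ are distinct. Then $G$ has characters of the coprime weights $n+1$ and $d_1$, hence a character of weight one. The second isomorphism follows from \eqref{eq:pgl}.
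\end{proof}

\section{Threefolds Containing a Plane}\label{section:planes}

In this section we exhibit a relation which does not lie in $J$. A general threefold of degree $d$ in $\bP^4$ containing a plane has $(d-1)^2$ nodes, but these threefolds form a locus of codimension only about $d^2/2$. This discrepancy is visible in the Chow ring when $d-1$ is prime.

\begin{proof}[Proof of Theorem \ref{Teo:hyper}, 2)]
Let $p=d-1$. On the Grassmannian of planes in $\bP^4$, let $V$ be the bundle of sections of $\cN$ over the plane, and put $g=\int e(V)\in A^*_G$. A threefold of degree $d$ containing a plane is singular, so $g\in I$. Its degree is $\binom{p+3}{2}-6$, which is less than $p^2$ for $p\ge5$. A class obtained by applying two or more operations has degree at least $p^2$, and $\cJ_1\subseteq\cI_1$ by Proposition \ref{Prop:few}. So it is enough to show that $g\notin I_1$.

Let $\bG_m\subseteq T$ have weight $1$ on the coordinates $X_2,X_3,X_4$, and weight $0$ on $X_0$, $X_1$ and $y$. Let $E=\mu_p\subseteq\bG_m$. We restrict to $A^*_E=\bZ_{(p)}[t]/(pt)$.

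\underline{$g$ does not restrict to zero.} Compute $g$ by localization for $\bG_m$. The normal weights are $\pm1$, so we may reduce each term modulo $p$. The fixed locus consists of the plane $\{X_0=X_1=0\}$ and of two components of dimensions $3$ and $2$. On each of these two, the part of $V$ with weights divisible by $p$ has rank at least $p+2$, so the contribution vanishes modulo $p$. At the isolated plane all the weights of $V$ equal $p+1$, so the contribution is nonzero modulo $p$.

\underline{$I_1$ restricts to zero.} The elements of $H^E$ have the form $f(X_0,X_1)+X_0g_0+X_1g_1$, where $g_0,g_1$ are forms of degree $p$ in $X_2,X_3,X_4$. Let $K$ be the function field of $H^E$. By Bertini's theorem, the singular locus of the generic member is $\{X_0=X_1=g_0=g_1=0\}$. This is a single closed point of degree $p^2$ over $K$, and it stays irreducible over every extension of degree prime to $p$. So the fiber of $Z_1$ over $\spec K$ is a finite set of points whose degrees are divisible by $p$, and $E$ acts trivially on it. The restriction of an element of $I_1$ to $A^*_E(\spec K)=\bZ_{(p)}[t]/(pt)$ is a pushforward from this fiber. It is therefore divisible by $p$, and it vanishes because it has positive degree.
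\end{proof}

\appendix
\section{}

In this appendix we prove Theorem A.1. For $p=2$, the space $Y'$ below is the Hilbert scheme of two points on $Y$, as in Vishik's construction \cite{Vis1}. For odd $p$ it is a weighted blow-up of the cyclic product, whose stabilizers have order prime to $p$. The constructions in (A) and (B) are $T$-equivariant, and in (C) and (D) we pass to the associated bundles over $S$.

\medskip
\noindent(A) \emph{The space.} On $Y^p/\mu_p$, decompose the direct image of the structure sheaf of $Y^p$ into eigensheaves $\cO_j$, with $j\in\bZ/p$. For $i\in\bZ$, let $\cA_i\subseteq\cO_i$ be the $\cO_0$-submodule generated by the products $f_1\cdots f_m$, with $m\ge0$, such that
$$f_a\in\cO_{j_a},\qquad1\le j_a\le p-1,\qquad\sum j_a\ge i,\qquad\sum j_a\equiv i\pmod p.$$
Then $\cA=\bigoplus_i\cA_i$ is a graded algebra, and $\cA_i=\cO_i$ for $i<p$. Let $z\in\cA_{-p}$ be the element $1$. Put $\cD=\spec\cA$, with its action of $\bG_m$. Let $L$ be the equivariant line bundle on $\cD$ for which the invariant sections of $L^i$ are the elements of $\cA_i$.

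Away from the diagonal we have $\cA_i=\cO_i$ for all $i$, and $[\cD/\bG_m]=Y^p/\mu_p$. Near the diagonal, \'etale locally on the quotient, $Y^p$ is a representation of $\mu_p$, with coordinates $u_a$ of weights $0\le j_a\le p-1$. For a representation, $\cA$ is the polynomial ring on $z$ and on the $u_a$, placed in degrees $j_a$. So $\cD$ is smooth, and its fixed locus is a copy of $Y$, with normal bundle
$$N=L^{-p}\oplus\bigoplus_{j=1}^{p-1}T_Y\otimes L^j.$$
Let $\cD^+$ and $\cD^-$ be the open sets where some element of positive, respectively negative, degree does not vanish. Then $\cD^-=\{z\ne0\}$ and $[\cD^-/\bG_m]=[Y^p/\mu_p]$. The quotient $Y'=[\cD^+/\bG_m]$ is a smooth Deligne--Mumford stack with projective coarse space. The map $Y'\to Y^p/\mu_p$ is an isomorphism away from the diagonal. The stabilizers of $Y'$ have order less than $p$, and act faithfully on $L$.

\medskip
\noindent(B) \emph{The bundle.} Locally on $Y^p/\mu_p$, the bundle $V^{\boxplus p}$ has a frame of eigensections. Choose weights $0\le j_a\le p-1$ so that the $a$-th coordinate of an invariant section lies in $\cO_{j_a}=\cA_{j_a}$. The transition matrix between two such frames has entries in $\cO_{j_a-j'_b}=\cA_{j_a-j'_b}$. So the bundles $\bigoplus_aL^{j_a}$ glue to an equivariant bundle $V'$ on $\cD$, and $\varphi$ induces an equivariant map $\varphi':H\otimes\cO_\cD\to V'$. On $\cD^-$ we recover $V^{\boxplus p}$, and on the fixed locus
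$$V'|_Y=\bigoplus_{j=0}^{p-1}V\otimes L^j.$$
Over a point of the diagonal, the coordinates of weight $0$ of $\varphi'(F)$ are the coordinates of $\varphi(F)$ at that point. Hence the zero locus of $\varphi'$ in $H\times Y'$ maps to $Z(Y)$.

\medskip
\noindent(C) \emph{The residue.} With rational coefficients, $\Omega$ is the theory $A\otimes\bL\otimes\bQ$ in which first Chern classes are composed with the exponential of the formal group law, and pushforwards are twisted by the corresponding Todd class \cite[Theorems 4.1.28 and 4.5.1]{LM}. In this form it makes sense on smooth Deligne--Mumford stacks. Let $t$ and $\tau$ be the first Chern classes of $L$ in cobordism and in the Chow ring, so that $\tau$ is the logarithm of $t$.

Kalkman's wall-crossing formula \cite{Kal} states that, for an equivariant class $a$ on $\cD$,
$$\int_{[\cD^+/\bG_m]}a-\int_{[\cD^-/\bG_m]}a=\Res_{\tau=0}\Big(\int_Y\frac{a}{e(N)}\Big)d\tau.$$
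It is the localization formula \cite[Theorem 5.3.5]{Kre} for the residual action on the master space, namely the proper stack
$$\big[\big((\cD^+\times\{0\})\cup(\cD\times\bG_m)\cup(\cD^-\times\{\infty\})\big)/\bG_m\big]\subseteq[(\cD\times\bP^1)/\bG_m].$$
The version in cobordism follows from the version in Chow groups on multiplying $a$ by the Todd class of $\cD$.

Take $a=t^re(V')$. The integral over $[Y^p/\mu_p]$ is $\beta^p/p$ if $r=0$, and $0$ otherwise. So it equals $-\Res\big(t^r\beta^p\,d\tau/[-p]t\big)$. By \eqref{eq:RR}, the integral over $Y$ is $t^r\St(\beta)/[-p]t$. Therefore
$$\int_{Y'}t^re(V')=\Res\,t^r\,\frac{\St(\beta)-\beta^p}{[-p]t}\,d\tau=\Res\,t^ru(t)\Psi(\beta)\,dt,\qquad u(t)=-\frac{[p]t}{[-p]t}\cdot\frac{d\tau}{dt}.$$
Both factors of $u(t)=\sum u_it^i$ are power series over $\bL$, and $u_0=1$. So the integral equals $\sum_iu_i\Phi_{r+i}(\beta)$. Since $\Phi_r(\beta)=0$ in $\Omega_T$ for large $r$, these integrals generate the same ideal as the $\Phi_r(\beta)$.

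\medskip
\noindent(D) \emph{The classes.} It remains to realize the integrals by $p$-local cobordism classes on the scheme $Z(Y)_S$. We use a covering of Bloch--Gieseker type \cite{BG}. Put $\ell=(p-1)!$, so that $L^\ell$ descends to the coarse space of $Y'_S$. Let $L'$ be the product of $L$ with a sufficiently ample line bundle on the coarse space, so that $L'^{\ell}$ is globally generated. Choose general sections $s_1,\dots,s_m$ of $L'^\ell$ with no common zero, and let $q:Y''\to Y'_S$ be the covering defined in the total space of $L'^{\oplus m}$ by the equations $v_a^\ell=s_a$.

By Bertini's theorem $Y''$ is smooth. Some $v_a$ is nonzero at each point, so the stabilizers of $Y''$ are trivial. Being finite over the coarse space of $Y'_S$, it is a projective scheme. In the fiber product of $m$ copies of the projective completion of $L'$, the $a$-th equation defines a divisor linearly equivalent to $\ell$ times the $a$-th zero section. Hence
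$$q_*1=\theta:=\big([\ell]\eta/\eta\big)^m,\qquad\eta=c_1(L').$$
This holds rationally on $Y'_S$, and integrally on the open subscheme lying away from the diagonal. The power series $\theta$ has constant term $\ell^m$, so it is invertible over $\bL_{(p)}$.

Multiply the localized Euler class of $\varphi'$ on $H_S\times_SY''$ by $q^*(t^r\theta^{-1})$, and let $\gamma_r$ be its pushforward to $Z(Y)_S$. The projection formula for $q$ gives property i). It also shows that the image of $\gamma_r$ in $\Omega_T\subseteq\Omega_T\otimes\bQ$ is $\int_{Y'}t^re(V')$. So property ii) follows from (C). \qed

\end{document}
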